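\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Paley type partial difference sets]{Paley type partial difference sets in abelian $p$-groups of rank at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B10; Secondary 05E30, 11B65, 11R18}

\begin{abstract}
Let $p$ be an odd prime, and let $G$ be a nontrivial abelian $p$-group of square order and rank at most four. Using $p$-adic estimates for character sums, we show that $G$ contains a Paley type partial difference set if and only if
$$G\cong C_{p^a}^2\times C_{p^b}^2\quad\text{with}\ b\in\{0,a-1,a\}.$$
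This extends the rank two classification of Leung and Ma. We also obtain an exponent bound in arbitrary rank. For example, if $h\ge1$ and $C_{p^a}^2\times C_p^{2h}$ contains such a set, then $a\le h+1$.
\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite and abelian, and $p$ is an odd prime. We write $C_n$ for the cyclic group of order $n$, and $\varphi$ for Euler's function. The rank of a group $G$ is its least number of generators, and $G[p]=\{x\in G:\,px=0\}$.

Let $G$ have order $v\equiv1\pmod 4$. A set $D\subseteq G\setminus\{0\}$ with $D=-D$ and $|D|=(v-1)/2$ is called a \emph{Paley type partial difference set}, or briefly a \emph{Paley set}, if
\begin{equation}\label{def}
|\{(x,y)\in D^2:\,x-y=g\}|=
\begin{cases}(v-5)/4&\text{for}\ g\in D,\\ (v-1)/4&\text{for}\ g\notin D\cup\{0\}.\end{cases}
\end{equation}
The classical example, due to R. E. A. C. Paley [Pa] in 1933, is the set of nonzero squares in a field of order $v$. It is an open problem to determine all abelian groups which contain a Paley set.

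In 1994 S. L. Ma [M] asked whether a $p$-group containing a Paley set has to be elementary abelian, and J. A. Davis [D] found a counterexample in $C_{p^2}^2$. In 1995 K. H. Leung and Ma [LM] used finite local rings to construct Paley sets in $p$-groups of any exponent. They also solved the problem in rank two, where the groups which occur are exactly the groups $C_{p^a}^2$.

The orders which are not prime powers have since been determined. J. Polhill [Po] constructed Paley sets in groups of order $n^4$ and $9n^4$ for all odd $n>1$, and Z. Wang [W] showed that no other such orders occur. For $p$-groups of order $p^n$ with $n\ge3$ odd, the method of Y. Q. Chen, Q. Xiang and S. K. Sehgal [CXS] bounds the exponent by $p^{(n+1)/4}$. No bound of this strength holds for all groups of square order, as $C_{p^a}^2$ shows.

We study $p$-groups of square order. When $p\equiv3\pmod4$ this is no restriction. Our first theorem solves the problem for these groups up to rank four.

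\begin{theorem}\label{T1}
Let $G$ be a nontrivial abelian $p$-group of square order and rank at most four. Then $G$ contains a Paley set if and only if
\begin{equation}\label{list}
G\cong C_{p^a}^2\times C_{p^b}^2\quad\text{for some}\ a\ge1\ \text{and}\ b\in\{0,a-1,a\}.
\end{equation}
\end{theorem}

The groups in \eqref{list} are those of rank at most four which the local ring construction of [LM] provides. The new assertion is that there are no others. In particular, $C_{p^3}^2$ and $C_p^2$ both contain Paley sets while their direct product does not.

Our second theorem has no restriction on the rank. By Lemma \ref{shape} below, a $p$-group of square order containing a Paley set has at least two cyclic factors of maximal order, so it has the form $C_{p^a}^2\times B$.

\begin{theorem}\label{T2}
Let $B$ be a nontrivial abelian group of order $p^{2h}$ and exponent $p^b$. If $C_{p^a}^2\times B$ contains a Paley set, then
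\begin{equation}\label{bound}
a\le h+1+b(b-1)p^{b-1}.
\end{equation}
\end{theorem}

For $b=1$ this bound is within one of the truth.

\begin{corollary}
Let $a\ge2$. The least positive integer $h$ for which $C_{p^a}^2\times C_p^{2h}$ contains a Paley set is $a-1$ or $a$.
\end{corollary}
\begin{proof}
Theorem \ref{T2} gives $h\ge a-1$. The groups $G_1=C_{p^a}^2$ and $G_2=C_p^{2a}$ have the same order and contain Paley sets $D_1$ and $D_2$. Let $f_i$ take the value $0$ at $0$, the value $1$ on $D_i$, and the value $-1$ elsewhere. Following the classical product formula for conference matrices (cf.\ [GS]), put
$$f(x,y)=f_1(x)f_2(y)+\delta_{x,0}-\delta_{y,0}.$$
Then $f$ vanishes at $(0,0)$ and is $\pm1$ elsewhere. Its normalized Fourier transform $\widehat f_1(\xi)\widehat f_2(\eta)+\delta_{\eta,1}-\delta_{\xi,1}$ has the same property. Hence $G_1\times G_2$ contains a Paley set by Lemma \ref{flat}(i).
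\end{proof}

\begin{corollary}
Fix $p$ and a real number $c>0$. Apart from the groups $C_{p^a}^2$, only finitely many abelian $p$-groups $G$ of square order and exponent at least $c\sqrt{|G|}$ contain a Paley set.
\end{corollary}
\begin{proof}
Write such a group as $C_{p^a}^2\times B$, where $p^a$ is its exponent and $|B|=p^{2h}>1$. Then $p^h\le1/c$. So there are finitely many choices for $B$, and for each of them \eqref{bound} bounds $a$.
\end{proof}

\begin{corollary}
An abelian group of order $p^6$ contains a Paley set if and only if it is isomorphic to $C_{p^3}^2$, $C_{p^2}^2\times C_p^2$ or $C_p^6$.
\end{corollary}
\begin{proof}
If the rank is at most four, apply Theorem \ref{T1}. A group of order $p^6$ and rank at least five which has two cyclic factors of maximal order is $C_p^6$, the additive group of a field.
\end{proof}

The classification in rank five and above remains open. The smallest group of square order that our results do not decide is $C_{p^2}^3\times C_p^2$.

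Comparing the divisibility of character sums with Parseval's identity is a method that goes back to R. J. Turyn [T]. To prove our theorems we pass repeatedly to quotient groups. The functions obtained need not come from Paley sets, but they keep integer values outside a subgroup of index $p^2$, and their partial Fourier transforms gain $p$-adic divisibility along the way. This finally contradicts Parseval's identity.

Section 2 contains the auxiliary results, and the two theorems are proved in Section 3.

\section{Some Lemmas}

Let $G$ be a group of order $p^{2m}$. For a complex-valued function $F$ on $G$ and a character $\chi$ of $G$, put
$$\widehat F(\chi)=p^{-m}\sum_{x\in G}F(x)\overline{\chi(x)}.$$
Then
\begin{equation}\label{inv}
F(x)=p^{-m}\sum_\chi\widehat F(\chi)\chi(x)\quad\text{and}\quad\sum_x|F(x)|^2=\sum_\chi|\widehat F(\chi)|^2.
\end{equation}
For a subgroup $K$ of square order, define a function $F^K$ on $G/K$ by
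$$F^K(x+K)=|K|^{-1/2}\sum_{k\in K}F(x+k).$$
Its transform is the restriction of $\widehat F$ to the characters trivial on $K$.

By a \emph{sign function} on a group we mean a function which is $0$ at the identity and $\pm1$ elsewhere. We call $F$ \emph{flat} if $F$ is rational-valued and $\widehat F$ is a sign function.

\begin{lemma}\label{flat}
{\rm (i)} $G$ contains a Paley set if and only if there is a flat sign function on $G$.

{\rm (ii)} Let $F$ be flat. Then $F(tx)=F(x)$ and $\widehat F(\chi^t)=\widehat F(\chi)$ for all integers $t$ prime to $p$. Also $\sum_xF(x)^2=|G|-1$, and $p^mF(x)$ is an odd integer for each $x\ne0$. Every $F^K$ is flat.
\end{lemma}
\begin{proof}
(i) Given $D\subseteq G\setminus\{0\}$, let $f$ be the sign function which is $1$ exactly on $D$. Then $D=-D$ if and only if $\widehat f$ is real, and $|D|=(|G|-1)/2$ if and only if $\widehat f(1)=0$. When these conditions hold, \eqref{def} is equivalent to
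$$\sum_xf(x)f(g-x)=|G|\delta_{g,0}-1\quad\text{for all}\ g\in G.$$
This means that $\widehat f(\chi)^2=1$ for all $\chi\ne1$.

(ii) The two invariance properties follow by applying the Galois automorphism which raises $p$-power roots of unity to the $t$th power to the formulas for $F$ and $\widehat F$. The sum of squares is given by \eqref{inv}. For $x\ne0$, the rational number $p^mF(x)$ is an algebraic integer congruent to $\sum_{\chi\ne1}\chi(x)=-1$ modulo $2$. The last assertion is clear from the description of the transform of $F^K$.
\end{proof}

The next lemma is the construction of Leung and Ma [LM] in the form we need. We include a short proof.

\begin{lemma}\label{constr}
Let $e$ and $n$ be positive integers, and let $R=\Z[X]/(X^e-p,X^n)$. Then the additive group of $R^2$ contains a Paley set.
\end{lemma}
\begin{proof}
The ring $R$ has order $p^n$, and its ideals are the $X^jR$. Call $Ru$ a \emph{line} if $u\in R^2\setminus XR^2$. Two lines are \emph{congruent modulo $X^k$} if they have the same image in $(R/X^kR)^2$. There are $p+1$ classes modulo $X$, and for $1\le k<n$ each class modulo $X^k$ splits into $p$ classes modulo $X^{k+1}$.

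Give the classes modulo $X$ signs with sum $0$. Then recursively give the $p$ subclasses of each class signs whose sum is the sign of that class. In this way each line $L$ receives a sign $\varepsilon_L$. Put $f=\sum_L\varepsilon_L1_L$, where $1_L$ is the characteristic function of $L$.

A nonzero point $X^ju$ with $u\notin XR^2$ lies on exactly those lines which are congruent to $Ru$ modulo $X^{n-j}$. Hence $f$ is a sign function. Since every line has $p^n$ elements, $\widehat f$ is integer-valued and $\widehat f(1)=0$. For $\chi\ne1$ we have $p^n\widehat f(\chi)\equiv-1\pmod 2$, so $|\widehat f(\chi)|\ge1$. By \eqref{inv}, equality holds for all $\chi\ne1$. Thus $f$ is flat.
\end{proof}

\begin{lemma}\label{shape}
Suppose that $G=C_{p^{a_1}}\times C_{p^{a_2}}\times\cdots$ has order $p^{2m}>1$ and contains a Paley set, where $a_1\ge a_2\ge\cdots\ge0$. Then
$$a_1=a_2\quad\text{and}\quad a_2+a_3\le m.$$
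\end{lemma}

In rank two this is contained in [LM].

\begin{proof}
Let $f$ be a flat sign function on $G$. Assume that $a_1>a_2$. Then $a_1\ge2$ because $|G|$ is a square. The subgroup $N=p^{a_1-1}G$ has order $p$, and $M=\{x:\,p^{a_1-1}x=0\}$ has index $p$. For $x\notin M$ the elements $(1+tp^{a_1-1})x$ run through $x+N$, so $f$ is constant on $x+N$. Hence $f$ and $f1_M$ have the same transform at each of the $(1-1/p)|G|$ characters which are nontrivial on $N$. Now \eqref{inv} gives $(1-1/p)|G|<|G|/p$, which is false.

The second assertion is clear if $a_3=0$. Assume that $a_3\ge1$ and $a_2+a_3>m$. If a subgroup $H$ has order greater than $p^m$, then
$$\sum_{x\in H}f(x)=\frac{|H|}{p^m}\sum_{\chi|_H=1}\widehat f(\chi)\equiv0\pmod p.$$
The function $f$ is constant on the generators of each cyclic subgroup, and their number is divisible by $p$ when the order of that subgroup exceeds $p$. Therefore
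\begin{equation}\label{soc}
\sum_{x\in H[p]}f(x)\equiv0\pmod p.
\end{equation}

Let $V\cong C_p^3$ consist of the elements of $G[p]$ in the product of the first three factors. Every plane $E$ in $V$ meets the product of the first two factors nontrivially. So it has a basis $p^{a_2-1}x,\ p^{a_3-1}y$ with $x,y\in G$. Thus $E=H[p]$ for the subgroup $H=\langle x,y\rangle$ of order $p^{a_2+a_3}$.

View $f$ as a function on the $p^2+p+1$ points of the projective plane of $V$. Let $S$ be the sum of its values, and let $S_E$ be the sum over the points of $E$. By \eqref{soc}, $p\mid S_E$ for every $E$. Counting incidences gives
$$\sum_ES_E=(p+1)S\quad\text{and}\quad\sum_ES_E^2=S^2+p(p^2+p+1).$$
The first equality shows that $p\mid S$. The second is then impossible modulo $p^2$.
\end{proof}

Fix an extension $\ord_p$ of the $p$-adic order to the algebraic numbers. In the next proof we lift binomial coefficients modulo $p$ to Gaussian binomial coefficients at roots of unity. Lifts of this kind occur in the $q$-analogue of Mahler expansions [C] and in work on the $p$-adic Kakeya problem [A].

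\begin{lemma}\label{gauss}
Let $H=C_{p^{e_1}}\times\cdots\times C_{p^{e_k}}$ with all $e_i\ge1$, and let $g:H\to\Z$. Suppose that
$$\ord_p\Big(\sum_{x\in H}g(x)\chi(x)\Big)>\frac1p\sum_{i=1}^k(e_i-1)$$
for every character $\chi$ of $H$. Then the sum of $g$ over each coset of $H[p]$ is divisible by $p$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $p^e$th root of unity, and put $l=p^{e-1}-1$. For integers $x\ge0$ set
$$t_e(x)=\prod_{j=1}^{l}\frac{1-\zeta^{x+j}}{1-\zeta^j}.$$
This depends only on $x$ modulo $p^e$. It is the value at $\zeta$ of a Gaussian binomial coefficient, so it lies in $\Z[\zeta]$ and is congruent to $\binom{x+l}{l}$ modulo $1-\zeta$. By Lucas' theorem, $\binom{x+l}l$ is $1$ modulo $p$ if $p^{e-1}\mid x$, and $0$ modulo $p$ otherwise.

The numerator of $t_e(x)$ is a $\Z[\zeta]$-linear combination of the characters $x\mapsto\zeta^{ix}$. For $0\le i\le e-2$, exactly $\varphi(p^{e-1-i})$ of the indices $j$ have $\ord_p(j)=i$, and for these $\ord_p(1-\zeta^j)=1/\varphi(p^{e-i})$. So the denominator has $p$-adic order $(e-1)/p$.

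Put $t(x)=\prod_it_{e_i}(x_i)$ for $x\in H$. By the hypothesis, $\sum_xg(x)t(x-x_0)$ has positive $p$-adic order for every $x_0\in H$. This number differs from the integer $\sum_{x\in x_0+H[p]}g(x)$ by a number of positive $p$-adic order.
\end{proof}

For the rest of this section, $B$ is a nontrivial group of order $p^{2h}$ and exponent $p^b$, and
$$A_\alpha=(\Z/p^\alpha\Z)^2,\qquad G=A_\alpha\times B,\qquad\zeta=e^{2\pi i/p^\alpha}.$$
An element or a character of $A_\alpha$ is \emph{primitive} if it has order $p^\alpha$. Every primitive element $v$ belongs to a basis $(v,w)$ of $A_\alpha$. Once such a basis is chosen, a character $\xi$ has coordinates $\xi_1,\xi_2$ modulo $p^\alpha$, given by $\xi(v)=\zeta^{\xi_1}$ and $\xi(w)=\zeta^{\xi_2}$.

For a function $F$ on $G$ and $u\in A_\alpha$, let $F_u$ be the function $x\mapsto F(u,x)$ on $B$. For each character $\eta$ of $B$ we have
\begin{equation}\label{partial}
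\widehat{F_u}(\eta)=p^{-\alpha}\sum_\xi\widehat F(\xi,\eta)\xi(u),\qquad
\widehat F(\xi,\eta)=p^{-\alpha}\sum_u\widehat{F_u}(\eta)\overline{\xi(u)}.
\end{equation}
We call $F$ \emph{admissible} if it is flat and $F_v$ is integer-valued for every primitive $v$. These integer values are odd by Lemma \ref{flat}(ii). For $0\le r<\alpha$ we write $F^{[r]}$ for $F^K$ with $K=p^{\alpha-r}A_\alpha\times\{0\}$. It is a function on $A_{\alpha-r}\times B$.

\begin{lemma}\label{step}
Let $F$ be admissible, and let $(v,w)$ be a basis of $A_\alpha$.

{\rm (i)} If $0\le r\le\alpha-b$, then
\begin{equation}\label{slice}
F^{[r]}_v=\sum_{y=0}^{p^r-1}F_{v+yp^{\alpha-r}w},
\end{equation}
and $F^{[r]}$ is admissible.

{\rm (ii)} Let $b\le s\le\alpha$ and $\theta=\zeta^{p^{\alpha-s}}$. If $\ord_p(j)\le s-b$, then
$$\Psi_j=\sum_{y=0}^{p^s-1}\theta^{-jy}\,\widehat{F_{v+yp^{\alpha-s}w}}(\eta)$$
is an algebraic integer for every character $\eta$ of $B$.
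\end{lemma}
\begin{proof}
(i) Each element of $v+p^{\alpha-r}A_\alpha$ can be written uniquely as $t(v+yp^{\alpha-r}w)$, where $0\le y<p^r$ and $t$ is one of the $p^r$ residues modulo $p^\alpha$ with $t\equiv1\pmod{p^{\alpha-r}}$. Such a $t$ acts trivially on $B$. So \eqref{slice} follows from Lemma \ref{flat}(ii), and it shows that the flat function $F^{[r]}$ is admissible.

(ii) By \eqref{partial},
$$\Psi_j=p^{s-\alpha}\sum_{\xi_2\equiv j\ (\mathrm{mod}\ p^s)}\widehat F(\xi,\eta)\zeta^{\xi_1}.$$
Put $i=\ord_p(j)$, and let $U$ be the group of residues $t$ modulo $p^\alpha$ with $t\equiv1\pmod{p^{s-i}}$. The maps $\xi\mapsto\xi^t$ permute the characters in the last sum. As $s-i\ge b$, we have $\eta^t=\eta$, so $\widehat F(\xi,\eta)$ is constant on each orbit.

The group $U$ acts transitively on the $p^{\alpha-s}$ possible values of $\xi_2$. Hence the size of each orbit is divisible by $p^{\alpha-s}$. The average of $\zeta^{t\xi_1}$ over $t\in U$ is either $0$ or $\zeta^{\xi_1}$. So each orbit contributes an algebraic integer to $\Psi_j$.
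\end{proof}

The following lemma is the source of the contradiction in both theorems.

\begin{lemma}\label{key}
Let $\alpha\ge b+1$, and let $F$ be admissible. Then there are a primitive $v\in A_\alpha$ and a character $\eta$ of $B$ for which $\widehat{F_v}(\eta)$ is not an algebraic integer.
\end{lemma}
\begin{proof}
Assume the contrary, and define
\begin{equation}\label{T}
T(\xi,\eta)=\frac1p\sum_{\psi^p=1}\widehat F(\xi\psi,\eta)
=p^{1-\alpha}\sum_{u\in pA_\alpha}\widehat{F_u}(\eta)\overline{\xi(u)},
\end{equation}
where $\psi$ runs over characters of $A_\alpha$.

Let $\xi$ be primitive. By Lemma \ref{flat}(ii) with $t\equiv1\pmod{p^{\alpha-1}}$, the value $\widehat F(\xi\psi,\eta)$ does not change when $\psi$ is multiplied by $\xi^{p^{\alpha-1}}$. So $T(\xi,\eta)$ is a sum of $p$ signs. We shall count the pairs $(\xi,\eta)$ with $\xi$ primitive and $\eta\ne1$, according to whether $p$ divides $T(\xi,\eta)$.

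\medskip
\noindent{\bf Case 1}: $p\mid T(\xi,\eta)$.

In this case $T(\xi,\eta)=\pm p$. By \eqref{T}, $T/p$ is the transform of $F1_{pA_\alpha\times B}$. We have $F^2\ge1$ outside $pA_\alpha\times B$, and $\sum F^2=|G|-1$. So the sum of $F^2$ over $pA_\alpha\times B$ is less than $|G|/p^2$, and hence $\sum T^2<|G|$. Therefore fewer than $|G|/p^2$ pairs fall under this case.

\medskip
\noindent{\bf Case 2}: $p\nmid T(\xi,\eta)$.

Put $\omega=\zeta^{p^{\alpha-1}}$. Each $\gamma\in\Z[\zeta]$ has a unique expansion
\begin{equation}\label{coord}
\gamma=\sum_{0\le i<p^{\alpha-1}}c_i(\gamma)\zeta^i\quad\text{with}\ c_i(\gamma)\in\Z[\omega],
\end{equation}
and
\begin{equation}\label{trace}
p^{1-\alpha}\Tr_{\Q(\zeta)/\Q}(\gamma)=\Tr_{\Q(\omega)/\Q}(c_0(\gamma))\equiv-c_0(\gamma)\pmod{1-\omega}.
\end{equation}
By \eqref{partial} and \eqref{T},
$$p\widehat F(\xi,\eta)-T(\xi,\eta)=p^{1-\alpha}\sum_{u\ \mathrm{primitive}}\widehat{F_u}(\eta)\overline{\xi(u)}.$$
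Since $F(tu,tx)=F(u,x)$ for $p\nmid t$, replacing $u$ by $tu$ in a term of this sum amounts to applying the automorphism $\zeta\mapsto\zeta^t$. Thus the generators of one cyclic subgroup contribute a trace, and \eqref{trace} gives
\begin{equation}\label{cong1}
T(\xi,\eta)\equiv\sum_uc_0\big(\widehat{F_u}(\eta)\overline{\xi(u)}\big)\pmod{1-\omega},
\end{equation}
where $u$ runs over one generator of each cyclic subgroup of order $p^\alpha$.

Choose a set $V$ of primitive elements of $A_\alpha$ whose images give one generator of each cyclic subgroup of order $p^{\alpha-1}$ in $A_{\alpha-1}$. Complete each $v\in V$ to a basis $(v,w)$. In \eqref{cong1} we may take $u=v+yp^{\alpha-1}w$ with $v\in V$ and $0\le y<p$. Now $\xi(p^{\alpha-1}w)$ is a power of $\omega$, and $c_0$ is $\Z[\omega]$-linear. Writing $g_v=F^{[1]}_v$ and using \eqref{slice}, we get $\widehat{g_v}(\eta)\in\Z[\zeta]$ and
\begin{equation}\label{cong2}
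T(\xi,\eta)\equiv\sum_{v\in V}c_0\big(\widehat{g_v}(\eta)\overline{\xi(v)}\big)\pmod{1-\omega}.
\end{equation}
So in the present case some term on the right of \eqref{cong2} is nonzero.

Let $n(v,\eta)$ be the number of nonzero coordinates of $\gamma=\widehat{g_v}(\eta)$ in \eqref{coord}. The term of \eqref{cong2} belonging to $v$ is nonzero exactly when $\xi_1\equiv i\pmod{p^{\alpha-1}}$ for some $i$ with $c_i(\gamma)\ne0$. Since $b<\alpha$, we have $\gamma\in\Z[\zeta^p]$, so each such $i$ is divisible by $p$. Then $p\mid\xi_1$, and a primitive $\xi$ must have $p\nmid\xi_2$. Hence this term is nonzero for exactly
$$p\,\varphi(p^\alpha)\,n(v,\eta)$$
primitive characters $\xi$.

It remains to bound $n(v,\eta)$ for $\eta\ne1$. The values of $g_v$ are odd, so
$$p^h\gamma\equiv\sum_{x\in B}\overline{\eta(x)}=0\pmod 2.$$
Thus every $c_i(\gamma)$ lies in $2\Z[\omega]$. Also $c_0(\gamma\overline\gamma)=\sum_i|c_i(\gamma)|^2$. By the inequality of arithmetic and geometric means, the squared moduli of the conjugates of a nonzero algebraic integer have average at least $1$. So \eqref{trace} shows that the squared moduli of the conjugates of $\gamma$ have average at least $4n(v,\eta)$. These conjugates are the numbers $\widehat{g_v}(\eta^t)$ with $p\nmid t$. Summing over $\eta\ne1$ and applying \eqref{inv}, we obtain
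$$4\sum_{\eta\ne1}n(v,\eta)\le\sum_{x\in B}g_v(x)^2.$$
By Lemma \ref{flat}(ii) for the flat function $F^{[1]}$,
$$\varphi(p^{\alpha-1})\sum_{v\in V}\sum_{x\in B}g_v(x)^2<\frac{|G|}{p^2}.$$
Consequently the number of pairs under Case 2 is less than
$$p\,\varphi(p^\alpha)\cdot\frac{|G|}{4p^2\varphi(p^{\alpha-1})}=\frac{|G|}4.$$

\medskip
The two cases together account for fewer than $(\frac19+\frac14)|G|=\frac{13}{36}|G|$ pairs. But the number of pairs with $\xi$ primitive and $\eta\ne1$ is
$$(1-p^{-2})(1-p^{-2h})|G|\ge\frac{64}{81}|G|.$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{main}
Suppose that $h\ge b$ and that there is an admissible function on $A_\alpha\times B$. Then
$$\alpha\le h+1+b(b-1)p^{b-1}.$$
\end{lemma}
\begin{proof}
Assume the contrary. For an admissible function $F$, let $\nu(F)$ be the least number $\nu\ge0$ such that $\ord_p(\widehat{F_v}(\eta))\ge-\nu$ for all primitive $v$ and all $\eta$.

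Let $F$ be admissible on $A_\alpha\times B$, and put $r=h-b+1$. Apply Lemma \ref{step}(ii) with $s=h$. The sum
$$\sum_{j=0}^{p^h-1}\Psi_j=p^h\widehat{F_v}(\eta)$$
is an algebraic integer, and so is each $\Psi_j$ with $p^r\nmid j$. By \eqref{slice}, the remaining terms add up to
$$p^{b-1}\sum_{y=0}^{p^r-1}\widehat{F_{v+yp^{\alpha-r}w}}(\eta)=p^{b-1}\widehat{F^{[r]}_v}(\eta).$$
Hence $F^{[r]}$ is an admissible function on $A_{\alpha-r}\times B$ with
\begin{equation}\label{start}
\nu(F^{[r]})\le b-1\quad\text{and}\quad\alpha-r\ge b+1+b(b-1)p^{b-1}.
\end{equation}

Next let $E$ be any admissible function on $A_\beta\times B$ with $\beta\ge2b$, and apply Lemma \ref{step}(ii) to $E$ with $s=b$. By the binomial theorem,
$$\sum_{j=0}^{p-1}(-1)^j\binom{p-1}j\Psi_j=\sum_{y=0}^{p^b-1}(1-\theta^{-y})^{p-1}\,\widehat{E_{v+yp^{\beta-b}w}}(\eta).$$
On the left, $\Psi_1,\dots,\Psi_{p-1}$ are algebraic integers and $\Psi_0=\widehat{E^{[b]}_v}(\eta)$. On the right, each factor $(1-\theta^{-y})^{p-1}$ has $p$-adic order at least $(p-1)/\varphi(p^b)=p^{1-b}$. Therefore
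$$\nu(E^{[b]})\le\max\{0,\ \nu(E)-p^{1-b}\}.$$

Starting from \eqref{start}, apply this step $(b-1)p^{b-1}$ times. We arrive at an admissible function $E$ on some $A_\beta\times B$ with $\beta\ge b+1$ and $\nu(E)=0$. For primitive $v$, the number $p^h\widehat{E_v}(\eta)$ is an integer of the $p^b$th cyclotomic field, which has only one prime above $p$. So $\nu(E)=0$ means that every such $\widehat{E_v}(\eta)$ is an algebraic integer. This contradicts Lemma \ref{key}.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

\begin{proof}[Proof of Theorem \ref{T1}]
In Lemma \ref{constr}, the additive group of $R$ is $C_{p^n}$ when $e=1$, and it is $C_{p^{\lceil n/2\rceil}}\times C_{p^{\lfloor n/2\rfloor}}$ when $e=2$. So every group in \eqref{list} contains a Paley set.

Conversely, suppose that $G=C_{p^{a_1}}\times\cdots\times C_{p^{a_4}}$ has square order and contains a Paley set, where $a_1\ge\cdots\ge a_4\ge0$. Lemma \ref{shape} gives $a_1=a_2$ and $a_2+a_3\le a_1+a_4$, whence $a_3=a_4$. Thus $G=A_a\times A_b$ with $a\ge b$. We have to exclude the case where $b\ge1$ and $a\ge b+2$.

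In this case a flat sign function $f$ on $G$ is admissible. By Lemma \ref{step}(i), $f^{[a-b-2]}$ is admissible on $A_{b+2}\times A_b$. We show by downward induction that there is an admissible function on $A_{\beta+2}\times A_\beta$ for each $\beta=b,\dots,1$.

Let $\beta\ge2$ and $\alpha=\beta+2$, and let $F$ be admissible on $A_\alpha\times A_\beta$. Let $K$ be the subgroup of elements killed by $p$, which has order $p^4$. Then $F^K$ is a flat function on $A_{\beta+1}\times A_{\beta-1}$. It remains to show that $F^K(v,x)$ is an integer for primitive $v$.

Complete $v$ to a basis $(v,w)$ of $A_\alpha$, and define an integer-valued function on $H=(\Z/p^\alpha\Z)\times A_\beta$ by
$$g(s,x)=F(v+sw,x).$$
With $\zeta=e^{2\pi i/p^\alpha}$, the inversion formula \eqref{inv} gives
$$\sum_{(s,x)\in H}g(s,x)\zeta^{-\xi_2s}\overline{\eta(x)}
=\frac{p^{\alpha+2\beta}}{p^{\alpha+\beta}}\sum_{\xi_1}\widehat F(\xi,\eta)\zeta^{\xi_1}$$
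for all $\xi_2$ and $\eta$. So every character sum of $g$ has $p$-adic order at least $\beta$. Since $p\ge3$,
$$\frac{(\alpha-1)+2(\beta-1)}p=\frac{3\beta-1}p<\beta.$$
By Lemma \ref{gauss}, the sum of $g$ over each coset of $H[p]$ is divisible by $p$. In view of \eqref{slice},
$$F^K(v,x)=\frac1p\sum_{x'\in x+A_\beta[p]}F^{[1]}(v,x')
=\frac1p\sum_{y=0}^{p-1}\ \sum_{x'\in x+A_\beta[p]}g(yp^{\alpha-1},x')\in\Z.$$
Hence $F^K$ is admissible, and the induction step is done.

For $\beta=1$ we obtain an admissible function on $A_3\times C_p^2$. Lemma \ref{main} with $h=b=1$ then gives $3\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The right-hand side of \eqref{bound} is at least $b$, so we may assume that $a>b$. The group has order $p^{2(a+h)}$, and its three largest cyclic factors have orders $p^a,p^a,p^b$. Lemma \ref{shape} gives $a+b\le a+h$, that is, $h\ge b$. A flat sign function on $A_a\times B$ is admissible, so \eqref{bound} follows from Lemma \ref{main}.
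\end{proof}

\end{document}
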